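\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal O}
\renewcommand{\L}{\mathcal L}
\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb K}
\newcommand{\HH}{\mathbb H}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[A criterion for the descent of the classes $\lbrack\D_{X,\alpha}\rbrack$]{Forms vanishing on fibers and a criterion for the descent of central reductions of differential operators in characteristic $p$}
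\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:X\to Y$ be a proper map from a smooth variety, with $\pi_*\O_X=\O_Y$. In characteristic $p$, a 1-form $\alpha$ on $X$ determines an Azumaya algebra $\D_{X,\alpha}$. Kubrak and Travkin showed that its Brauer class descends to $Y$ when $\pi$ is a general reduction of a resolution with conical slices. We treat a general reduction of an arbitrary $\pi$, and prove that $[\D_{X,\alpha}]$ descends whenever $\alpha$ vanishes on all but finitely many fibers. For affine $Y$, all the classes descend if and only if all 1-forms in characteristic $0$ have this property. In particular, descent holds for every resolution of rational singularities and for every resolution of normal isolated singularities. We also give a necessary and sufficient condition in each fixed characteristic, for affine $Y$ and $R^1\pi_*\O_X=R^2\pi_*\O_X=0$. For every $p$ there is a resolution for which this condition fails.
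\end{abstract}

\maketitle
\tableofcontents

\subsection{Motivation}
Let $X$ be a smooth variety over an algebraically closed field $\kk$ of characteristic $p$. Crystalline differential operators on $X$ form an Azumaya algebra on the cotangent bundle of the Frobenius twist $X^{(1)}$ \cite{BMR}. Its restriction to the graph of a 1-form $\alpha$ is denoted by $\D_{X,\alpha}$. Throughout, we identify a variety with its Frobenius twist as an abstract scheme, so that $[\D_{X,\alpha}]\in\Br(X)$. Here $\Br$ is the torsion subgroup of $H^2_{\text{\'et}}(-,\Gm)$. On a quasi-projective variety all its elements come from Azumaya algebras, by a theorem of Gabber \cite{dJ}.

Given a resolution $\pi:X\to Y$, Kubrak and Travkin \cite{KT} asked whether $[\D_{X,\alpha}]$ \emph{descends}, that is, lies in $\pi^*\Br(Y)$. The question comes from symplectic resolutions: if the class of a quantization descends, then an algebra pulled back from $Y$ can be used to split the quantization globally. They proved that descent holds \'etale locally on $Y$ when $\pi_*\O_X=\O_Y$ and $R^1\pi_*\O_X=R^2\pi_*\O_X=0$. Their main theorem \cite[\S6.2]{KT} gives global descent for a general reduction to characteristic $p$ of a \emph{resolution with conical slices}. This requires, in addition to the conditions just listed, a contracting $\Gm$-action on $\pi$ and another one on an \'etale model of $\pi$ at each point of $Y$.

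Since then, Bogdanova and Vologodsky \cite{BV} have expressed the Brauer classes of $\Gm$-equivariant quantizations through the classes $[\D_{X,\alpha}]$. Xu and Zhuang \cite{XZ} have proved Kaledin's conjecture that symplectic singularities are formally conical, which bears on the hypothesis of \cite{KT} in the symplectic case. Valloni \cite{Va} has studied Brauer classes of 1-forms on projective varieties, and Kawakami \cite{Kaw} has used Cartier operators to compare forms on a singular variety with forms on its resolution. We know of no general theorem on global descent other than that of \cite{KT}.

We show that neither the torus actions nor the vanishing conditions are needed, and that $\pi$ need not be birational. For a general reduction, the only thing that matters is how 1-forms restrict to the fibers of $\pi$.

\subsection{Plan of the paper}
By a \emph{contraction} we mean a proper map $\pi:X\to Y$ of irreducible varieties over an algebraically closed field, with $X$ smooth and $\pi_*\O_X=\O_Y$. A 1-form $\alpha$ on $X$ \emph{vanishes on the fiber} $X_y$ if its pull-back to every smooth curve mapping to $X_y$ is zero. Let $\Sigma(\alpha)$ be the set of closed points $y\in Y$ for which this fails. Our main result is the following.

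\begin{thm}\label{A}
Let $S=\Spec R$, where $R$ is a domain of finite type and flat over $\mathbb Z$. Let $\pi:\mathcal X\to\mathcal Y$ be a map of $S$-schemes of finite type whose geometric generic fiber $\pi_\eta:X_\eta\to Y_\eta$ is a contraction. Then there is a dense open subset of $S$ such that, for each of its geometric points $s$ of characteristic $p>0$, the map $\pi_s:X_s\to Y_s$ is a contraction with the following properties.
\begin{enumerate}
\item If $\alpha\in H^0(X_s,\Omega^1)$ and $\Sigma(\alpha)$ is finite, then $[\D_{X_s,\alpha}]$ descends to a class of $p$-power order in $\Br(Y_s)$.
\item If $Y_\eta$ is affine and $\Sigma(\alpha)$ is infinite, then there is $f\in\O(Y_s)$ for which $[\D_{X_s,f\alpha}]$ does not descend.
\item If $Y_\eta$ is affine, then all the classes $[\D_{X_s,\alpha}]$ descend if and only if $\Sigma(\beta)$ is finite for every $\beta\in H^0(X_\eta,\Omega^1)$.
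\end{enumerate}
\end{thm}

\begin{cor}\label{B}
If $R^1\pi_{\eta*}\O_{X_\eta}$ has finite support, then all the classes $[\D_{X_s,\alpha}]$ descend for general $s$. If this sheaf is zero, they descend to classes killed by $p$. If it is zero and $Y_\eta$ is affine, then every 1-form on $X_s$ is the image under the Cartier operator of a closed form pulled back from $Y_s$.
\end{cor}

This contains the descent theorem of \cite{KT}. There it is deduced from the vanishing of certain obstruction sheaves $\mathcal Q_{\pi_s,N}$ for $N\gg0$. The last assertion says that $N=1$ is enough.

Our second result answers the question in the setting where it was posed \cite[\S2.1]{KT}, with no lifting to characteristic $0$ and no restriction on $p$. For a contraction in characteristic $p$, let $\Sigma_p(\pi)$ be the set of closed points $y$ such that $\Pic(X\times_Y\Spec\O^h_{Y,y})$ has an element of order $p$.

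\begin{thm}\label{C}
Let $\pi:X\to Y$ be a contraction in characteristic $p$ with $R^1\pi_*\O_X=R^2\pi_*\O_X=0$. If $\Sigma_p(\pi)$ is finite, then all the classes $[\D_{X,\alpha}]$ descend to classes killed by $p$. If $Y$ is affine and $\Sigma_p(\pi)$ is infinite, then some class $[\D_{X,\alpha}]$ does not descend.
\end{thm}

In Section~\ref{s:gerbes} we describe splittings of $\D_{X,\alpha}$ by line bundles with connection. To descend the class, one has to choose splittings locally on $Y$ so that any two of them are locally isomorphic over $Y$. In Section~\ref{s:lifts} we use a lifting modulo $p^2$ and the cocycle of Deligne and Illusie \cite{DI} to define a refinement $\phi$ of the inverse Cartier operator, and an invariant $\Phi$ of lifted line bundles with connection. The equation $\Phi(\L)=\phi(\alpha)$ will select the local splittings. The idea that a lifting modulo $p^2$ helps to split differential operators is due to Ogus and Vologodsky \cite{OV}.

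In Section~\ref{s:red} we prove that $\phi(\alpha)$ comes from $Y$ if $\alpha$ vanishes on all fibers. The reason is that $\phi$ multiplies logarithmic orders of vanishing by $p$, while the constants in the theorem on formal functions can be fixed in characteristic $0$. This replaces the argument with $\Gm$-weights in \cite{KT}. Section~\ref{s:point} deals with the finitely many remaining fibers, and Theorem~\ref{A} is proved in Section~\ref{s:main}. Theorem~\ref{C} is proved in Section~\ref{s:fixed}, and Section~\ref{s:ex} contains examples.

\subsection{Remaining questions}
\emph{Question 1.} Can the primes excluded in Theorem~\ref{A} be bounded explicitly? Our proof gives no such bound.

\emph{Question 2.} For a general reduction of an arbitrary contraction, does every $\D_{X_s,\alpha}$ split \'etale locally on $Y_s$? We obtain this when $\Sigma(\alpha)$ is finite.

\section{Line bundles with connection and Brauer classes}\label{s:gerbes}

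\subsection{Setup}
Let $X$ be smooth over $\kk$. All sheaves are taken in the \'etale topology. Let $\B\subset\Omega^1_{cl}\subset\Omega^1$ be the sheaves of locally exact and of closed forms. Let $C:\Omega^1_{cl}\to\Omega^1$ be the Cartier operator, and let $C^{-1}:\Omega^1\to\Omega^1/\B$ be the map $f\,dg\mapsto f^pg^{p-1}dg$. By \cite[\S\S1.7--1.8]{KT} (see also \cite[\S4]{OV}), the class $[\D_{X,\alpha}]$ is the image of $\alpha$ under the boundary map of the exact sequence
\begin{equation}\label{seq1}
0\to\Gm\xrightarrow{p}\Gm\xrightarrow{\dlog}\Omega^1_{cl}\xrightarrow{1-C}\Omega^1\to0 .
\end{equation}
A form killed by $C^{-1}-1$ is closed and fixed by $C$, and $(C^{-1}-1)C\omega\equiv(1-C)\omega$ modulo $\B$. Hence the sequence
\begin{equation}\label{seq2}
0\to\Gm\xrightarrow{p}\Gm\xrightarrow{\dlog}\Omega^1\xrightarrow{C^{-1}-1}\Omega^1/\B\to0
\end{equation}
is also exact, and \eqref{seq1} maps to it by two identity maps, $C$ and the projection $\alpha\mapsto\bar\alpha$.

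A \emph{pair} is a line bundle with a connection $\L=(L,\nabla)$, not necessarily flat. It is given by a cocycle $(g_{ij},\omega_i)$ with $\omega_i-\omega_j=\dlog g_{ij}$. The sections $(C^{-1}-1)\omega_i$ glue to $\kappa(\L)\in H^0(X,\Omega^1/\B)$, which is the extended curvature of \cite{Tr}. By \eqref{seq2}, the pairs with $\kappa(\L)=\bar\alpha$ form a $\Gm$-gerbe $\cG_\alpha$. Its class is $[\D_{X,\alpha}]$, up to a sign convention that plays no role here.

\subsection{Gluing}
Let $\pi:X\to Y$ be a contraction. For a $Y$-scheme $U$ put $X_U=X\times_YU$.

\begin{lem}\label{glue}
Let $\{U_a\to Y\}$ be an \'etale cover, and let $\L_a=(L_a,\nabla_a)\in\cG_\alpha(X_{U_a})$. Assume that for all $a,b$ the pull-backs of $\L_a$ and $\L_b$ are isomorphic \'etale locally on $U_a\times_YU_b$, and that all $L_a^{\otimes p^n}$ are trivial. Then $[\D_{X,\alpha}]$ descends to a class killed by $p^{n+1}$.
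\end{lem}

\begin{proof}
Let $\cG'(U)$ consist of the objects of $\cG_\alpha(X_U)$ that are isomorphic to $\L_a$ \'etale locally on $U\times_YU_a$, for every $a$. By assumption this is a gerbe on $Y$, with band $\pi_*\Gm=\Gm$. The tautological map $\pi^*\cG'\to\cG_\alpha$ is an equivalence. The functor $\L\mapsto\L^{\otimes p^{n+1}}$ sends $\cG'$ to the trivial gerbe of pairs that are locally over $Y$ isomorphic to $(\O,d)$. It induces the $p^{n+1}$-st power on bands, so $p^{n+1}[\cG']=0$.
\end{proof}

\subsection{K\"ahler forms}
For a contraction in any characteristic, put
\[
\K=\operatorname{im}(\Omega^1_Y\to\pi_*\Omega^1_X),\qquad \N=\pi_*\Omega^1_X/\K .
\]
These sheaves are coherent. Sections of $\K$ will be called \emph{K\"ahler forms}.

\begin{lem}\label{kahler}
In characteristic $p$, assume that the rule $f\,dg\mapsto f^pg^{p-1}dg$ gives a well-defined additive map $\phi:\K\to\K/d\O_Y$. Then $\phi-1:\K\to\K/d\O_Y$ is surjective, with kernel $\dlog\O_Y^\times$.
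\end{lem}

\begin{proof}
It suffices to check the stalk at a closed point $y$. Write $\O^h_{Y,y}$ as a quotient of a henselian local ring $Q$ of an affine space, so that $\K_y=\Omega^1_Q/J$. The map $C^{-1}-1:\Omega^1_Q\to\Omega^1_Q/dQ$ lifts $\phi-1$. By \eqref{seq2} it is surjective with kernel $\dlog Q^\times$. By the snake lemma, it remains to show that it maps $J$ onto $(J+dQ)/dQ$.

Let $\tau_a$ be finitely many generators of $J$. The assumption gives $C^{-1}\tau_a\equiv\sum_bm_{ab}\tau_b$ modulo $dQ$, with $m_{ab}\in Q$. Then $\sum x_a\tau_a$ maps to $\sum c_b\tau_b$ as soon as
\begin{equation}\label{system}
\textstyle\sum_am_{ab}x_a^p-x_b=c_b\quad\text{for all }b .
\end{equation}
This system is solvable in the residue field, because the difference of a Frobenius-linear endomorphism of $\kk^r$ and the identity is surjective \cite[Lemma 2.2.1]{KT}. Its Jacobian matrix is $-1$, so it is solvable in $Q$.
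\end{proof}

\subsection{A non-splitting criterion}
The next estimate is a crude form of Kato's theory of conductors \cite{Ka2}.

\begin{lem}\label{poles}
Let $K$ be the function field of a variety over $\kk$, and let $g\in K\setminus\kk$.
\begin{enumerate}
\item If $\beta\in\Omega^1_K$ and $d\beta\ne0$, then for $n\gg0$ the form $g^{pn}\beta$ is not in $(1-C)\Omega^1_{K,cl}$, and its class in $\Br(K)$ is non-zero.
\item If $a\in K$ and $da\neq0$, then for $n\gg0$ the element $g^{pn}a$ is not of the form $h^p-h$ with $h\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a prime divisor on a normal projective model of $K$ along which $g$ has a pole. Let $|\cdot|\geq0$ denote the order of the pole along it. Then $|d\omega|\le|\omega|+1$, and $|C\omega|\le\lceil|\omega|/p\rceil$ for closed $\omega$. Suppose $\gamma=\omega-C\omega$ with $\omega$ closed. If $|\omega|\ge2$, then $|\gamma|=|\omega|$. As $d\gamma=-dC\omega$, in all cases we get $|d\gamma|\le|\gamma|/p+2$. But for $\gamma=g^{pn}\beta$ both $|\gamma|$ and $|d\gamma|$ equal $pn|g|+O(1)$. This proves the first claim of (1). The second follows from \eqref{seq1} and Hilbert's Theorem 90.

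For (2), apply (1) to the form $a\dlog z$ over $K(z)$, and note that $(h^p-h)\dlog z=(1-C)(h^p\dlog z)$.
\end{proof}

\section{Liftings modulo $p^2$}\label{s:lifts}

\subsection{The sheaf $\V$}
In any characteristic, write $\HH^1(X)$ for the first hypercohomology of the two-term complex $\O_X\xrightarrow{d}\Omega^1_X$. Its elements are cocycles $(f_{ij},\omega_i)$ with $\omega_i-\omega_j=df_{ij}$, modulo those of the form $(u_i-u_j,du_i)$. A global form $\omega$ gives the class $(0,\omega)$, which we also denote by $\omega$.

For a contraction $\pi$ and an affine $U$ \'etale over $Y$, the group $\K(U)/d\O(U)$ embeds in $\HH^1(X_U)$. Let $\V(U)$ be the quotient. The sequence
\begin{equation}\label{V}
0\to\N\to\V\to R^1\pi_*\O_X\xrightarrow{d}R^1\pi_*\Omega^1_X
\end{equation}
is exact on sections over every such $U$. In particular $\V$ is a sheaf.

\subsection{The maps $\phi$ and $\Phi$}
Let $\wt T$ be a flat $W_2(\kk)$-scheme with a lift of the absolute Frobenius, and let $\wt X\to\wt T$ be smooth, with reduction $X\to T$. Forms, connections and $\HH^1$ are taken relative to $T$. Except in the proof of Proposition~\ref{surj}, we only need $\wt T=\Spec W_2(\kk)$.

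Cover $\wt X$ by affine open sets with Frobenius lifts $F_i$ compatible with the one on $\wt T$, and write $F_i^*\tilde g=\tilde g^p+p\,\delta_i(\tilde g)$. As in \cite[\S2]{DI}, there are $p$-linear maps $\zeta_i:\Omega^1\to\Omega^1$ and $h_{ij}:\Omega^1\to\O$ with
\[
\zeta_i(dg)=g^{p-1}dg+d\delta_i(\tilde g),\qquad h_{ij}(dg)=\delta_i(\tilde g)-\delta_j(\tilde g).
\]
They satisfy $\zeta_i-\zeta_j=d\circ h_{ij}$ and $h_{ij}+h_{jl}=h_{il}$. For a unit $\tilde g$, define $\lambda_i(\tilde g)\in\O_X$ by $F_i^*\tilde g=\tilde g^p(1+p\lambda_i(\tilde g))$, as in the construction of syntomic symbols \cite{Ka1}. Then $\lambda_i$ turns products into sums, and
\begin{equation}\label{lambda}
\zeta_i(\dlog g)=\dlog g+d\lambda_i(\tilde g),\qquad h_{ij}(\dlog g)=\lambda_i(\tilde g)-\lambda_j(\tilde g).
\end{equation}

\begin{defn}
A \emph{lifted pair} $\L$ is a line bundle on $\wt X$ with a connection on its reduction to $X$. For a 1-form $\alpha$, and for a lifted pair with cocycle $(\tilde g_{ij},\omega_i)$, define classes in $\HH^1(X)$ by
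\[
\phi(\alpha)=\big(h_{ij}(\alpha),\ \zeta_i(\alpha)\big),\qquad
\Phi(\L)=\big(h_{ij}(\omega_j)+\lambda_i(\tilde g_{ij}),\ \zeta_i(\omega_i)-\omega_i\big).
\]
\end{defn}

The first expression is clearly a cocycle. Write the second as $(f_{ij},\omega'_i)$. By \eqref{lambda},
\begin{align*}
\omega_i'-\omega_j'&=\zeta_i(\dlog g_{ij})-\dlog g_{ij}+(\zeta_i-\zeta_j)(\omega_j)=df_{ij},\\
f_{ij}+f_{jl}-f_{il}&=h_{ij}(\dlog g_{jl})+\lambda_j(\tilde g_{jl})-\lambda_i(\tilde g_{jl})=0,
\end{align*}
so it is a cocycle too. The classes do not depend on the charts, lifts and trivializations, since two systems of choices are both contained in their union. They commute with \'etale localization, and with base changes of $\wt T$ that respect the Frobenius lifts. The following is immediate from the formulas.

\begin{lem}\label{props}
\begin{enumerate}
\item $\Phi(\L\otimes\L')=\Phi(\L)+\Phi(\L')$ and $\Phi(\O_{\wt X},d+\alpha)=\phi(\alpha)-\alpha$.
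\item The map $\phi$ is additive and $\phi(f\alpha)=f^p\phi(\alpha)$. If $g$ lifts to a global function on $\wt X$, then $\phi(dg)=g^{p-1}dg$.
\item For $T=\Spec\kk$, the map $\HH^1(X)\to H^0(X,\Omega^1/\B)$, $(f_{ij},\omega_i)\mapsto\bar\omega_i$, sends $\phi(\alpha)$ to $C^{-1}\alpha$ and $\Phi(\L)$ to $\kappa(\L)$.
\end{enumerate}
\end{lem}

Suppose that a contraction lifts to a map $\wt X\to\wt Y$ of flat $W_2(\kk)$-schemes. An affine $U$ \'etale over $Y$ has a unique lift \'etale over $\wt Y$, and functions on $U$ extend to this lift. So by (2), \emph{the assumption of Lemma~\ref{kahler} holds}, and the map $\phi$ there is the restriction of the present one.

\section{Reductions to characteristic $p$}\label{s:red}

\subsection{Setup}
In Sections \ref{s:red}--\ref{s:main} we are in the situation of Theorem~\ref{A}. We write $\pi:X\to Y$ for $\pi_\eta$, and $\KK$ for its base field. Finitely many varieties, maps, sheaves and sections over $\KK$ always extend over a connected affine scheme $S'$ that is \'etale over $S$ and smooth over $\mathbb Z$. We freely replace $S$ by such an $S'$.

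A statement holds \emph{for general $s$} if, after such a replacement, it holds for all geometric points $s:\Spec\kk\to S$ of positive characteristic and all lifts of $s$ to $W_2(\kk)$. Lifts exist by smoothness, and a lift of $s$ provides lifts $\wt X\to\wt Y$ of $\pi_s$ and of all the chosen data. Since $S'\to S$ has open image, it suffices to prove Theorem~\ref{A} for general $s$.

By generic flatness and base change, the higher direct images of a given coherent sheaf commute with reduction for general $s$. So do the kernel and cokernel of a given map of coherent sheaves. In particular $\pi_s$ is a contraction, and its sheaf $\N$ is the reduction of the one for $\pi$. We need a slightly stronger fact.

\begin{lem}\label{spread}
Let $A\to A'$ be a map of finitely generated $R$-algebras. Let $F$, $F'$ and $G$ be finite modules over $A$, $R$ and $A'$ respectively. Let $u:F\oplus F'\to G$ be $A$-linear on $F$ and $R$-linear on $F'$. After inverting a non-zero element of $R$, the formation of $\ker u$ commutes with every base change of $R$.
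\end{lem}

\begin{proof}
By the generic freeness lemma of Hochster and Roberts \cite[Lemma 8.1]{HR}, the quotient of $G$ by the sum of a finite $A$-submodule and a finite $R$-submodule becomes $R$-free after such an inversion. So we may assume that $G$ and $\operatorname{coker}u$ are flat. Then $\operatorname{im}u$ is flat as well, and the claim follows.
\end{proof}

\subsection{Forms vanishing on almost all fibers}
Let $Y$ be affine. Put $M=H^0(X,\Omega^1)$, and let $M^{\rm fin}\subset M$ be the submodule of forms with finite $\Sigma(\alpha)$. Define $M_s^{\rm fin}\subset M_s$ in the same way for $\pi_s$.

\begin{lem}\label{strat}
For general $s$ the following hold.
\begin{enumerate}
\item The module $M_s^{\rm fin}$ is generated by the reductions of a fixed finite set of generators of $M^{\rm fin}$. Moreover, $M_s^{\rm fin}=M_s$ if and only if $M^{\rm fin}=M$.
\item If $\alpha\in M_s\setminus M_s^{\rm fin}$, there are a smooth connected locally closed $\Gamma\subset X_s$ whose image in $Y_s$ is a curve, and $g\in\O(Y_s)$, such that $(dg\wedge\alpha)|_\Gamma\neq0$.
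\end{enumerate}
\end{lem}

\begin{proof}
By generic smoothness and noetherian induction, $X$ is a finite union of smooth connected affine locally closed subvarieties $X_a$, each of which maps smoothly to a smooth connected locally closed $Z_a\subset Y$. This persists for general $s$, and the next paragraph applies both to $\pi$ and to $\pi_s$.

A dense open part of any irreducible curve mapping to $X_y$ lands in a single $X_a$. A non-zero form on a smooth variety is non-zero on some smooth locally closed curve. So $y\in\Sigma(\alpha)$ exactly when $\alpha$ is non-zero on the fiber over $y$ of some $X_a\to Z_a$. For each $a$ such points $y$ form an open subset of $Z_a$. Therefore
\[
M^{\rm fin}=\ker\Big(M\to\prod_{\dim Z_a>0}H^0(X_a,\Omega^1_{X_a/Z_a})\Big).
\]

Now (1) follows from Lemma~\ref{spread} and the generic freeness of a model of $M/M^{\rm fin}$. For (2), work over $s$. Choose $a$ with $\dim Z_a>0$, and a point $x\in X_a$ at which $\alpha$ is non-zero in $\Omega^1_{X_a/Z_a}$. Take a smooth locally closed curve $D\subset Z_a$ through $\pi(x)$, and a function $g$ that restricts to a local coordinate on $D$ at $\pi(x)$. Let $\Gamma$ be the component of $X_a\times_{Z_a}D$ through $x$.
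\end{proof}

\subsection{Forms vanishing on all fibers}
We will use the following condition, which can always be achieved by blowing up $X$.
\begin{itemize}
\item[$(*)$] If $Z\subsetneq Y$ is the closure of an associated point of $\N\oplus R^1\pi_*\O_X$, then $\pi^{-1}(Z)_{\rm red}$ is a divisor with simple normal crossings.
\end{itemize}
We also recall two statements from the theorem on formal functions \cite[Section 02O7]{St}. Let $X'$ be proper over a noetherian ring with an ideal $\p$, let $\mathcal F$ be coherent on $X'$, and fix $n$. Then for $r\gg0$:
\begin{itemize}
\item[(F1)] the image of $H^i(\p^r\mathcal F)$ in $H^i(\mathcal F)$ lies in $\p^nH^i(\mathcal F)$;
\item[(F2)] $H^0(\mathcal F/\p^r\mathcal F)$ and $H^0(\mathcal F)$ have the same image in $H^0(\mathcal F/\p^n\mathcal F)$.
\end{itemize}

\begin{prop}\label{vanish}
Assume that $Y$ is affine and that $(*)$ holds. Let $\alpha$ be a 1-form on $X$ with $\Sigma(\alpha)=\varnothing$. Then $\phi(\alpha_s)=0$ in $\V(Y_s)$ for general $s$.
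\end{prop}

\begin{proof}
\emph{Step 1: reduction to associated points.} Put $N=\N(Y)$ and $F=N\oplus H^1(X,\O)$. By primary decomposition, there is $n$ for which $F\to\prod_\p F_\p/\p^nF_\p$ is injective, where $\p$ runs over the associated primes of $F$. For each $\p$ we will find $g_\p\notin\p$ such that, for general $s$, the following hold over $Y_s[1/g_\p]$:
\begin{itemize}
\item[(i)] the image of $\phi(\alpha_s)$ in $H^1(\O)$ lies in $\p^nH^1(\O)$;
\item[(ii)] if this image is zero, then $\phi(\alpha_s)$ lies in $\p^nN_s$.
\end{itemize}
Here $\p$ also denotes the reduction of a model of $\p$. This is enough. Indeed, the map $F\to\prod_\p(F/\p^nF)[1/g_\p]$ is injective, and it stays so for general $s$ by Lemma~\ref{spread}. So (i) shows that $\phi(\alpha_s)$ maps to zero in $H^1(X_s,\O)$. By \eqref{V} it lies in $N_s$, and by (ii) it is zero.

Fix $\p$. From now on we freely invert functions outside $\p$. If $\p=0$, we may assume that $Y$ and $\pi$ are smooth. Then $\alpha$ is a section of $\pi^*\Omega^1_Y$, hence K\"ahler, and $\phi(\alpha_s)=0$ in $\V$ by Lemma~\ref{props}(2). So let $\p\neq0$, and put $Z=V(\p)$ and $E=\pi^{-1}(Z)_{\rm red}=\bigcup E_a$.

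\smallskip\emph{Step 2: subtracting a K\"ahler form.} We may assume that $Z$ is smooth and that all $E_a$ and $E_a\cap E_b$ are smooth over $Z$. The generic fiber of $E\to Z$ is reduced and geometrically connected, so we may also assume that $\pi_*\O_E=\O_Z$.

As $\Sigma(\alpha)$ is empty, the form $\alpha|_{E_a}$ is a section of the subbundle $\pi^*\Omega^1_Z\subset\Omega^1_{E_a}$. These sections agree on $E_a\cap E_b$, since $\pi^*\Omega^1_Z\to\Omega^1_{E_a\cap E_b}$ is injective. Thus they glue to an element of $H^0(E,\pi^*\Omega^1_Z)=H^0(Z,\Omega^1_Z)$. Lift it to $\theta\in H^0(Y,\Omega^1_Y)$. The form $\beta=\alpha-\pi^*\theta$ pulls back to zero on every $E_a$. In local coordinates this says precisely that
\[
\beta\in H^0\big(X,\Omega^1(\log E)(-E)\big).
\]
By Lemma~\ref{props}(2), we have $\phi(\alpha_s)=\phi(\beta_s)$ in $\V$.

\smallskip\emph{Step 3: constants in characteristic $0$.} The ideals $\O(-rE)$ and $\p^r\O_X$ form cofinal systems. By (F1) and (F2), there are integers $l>m>0$ such that
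\begin{itemize}
\item[(a)] $H^0(\Omega^1(-mE))\subset\p^nH^0(\Omega^1)$;
\item[(b)] the image of $H^1(\O(-lE))$ in $H^1(\O)$ lies in $\p^nH^1(\O)$;
\item[(c)] $H^0(\O_{lE})$ and $H^0(\O_X)$ have the same image in $H^0(\O_{(m+1)E})$.
\end{itemize}
Each of these asserts the vanishing of a map of coherent sheaves on $Y$. So they hold on $X_s$ for general $s$, with the same $l$ and $m$. We may also assume $p\ge l$.

\smallskip\emph{Step 4: the cocycle.} Compute $\phi(\beta_s)$ using Frobenius lifts that raise to the $p$-th power a system of \'etale coordinates adapted to the lifted divisor $\wt E$. For any local equation $\tilde x$ of a component of $\wt E$, we then have $F_i^*\tilde x=\tilde x^p(1+pv_i)$ with $v_i$ regular. By \eqref{lambda}, $h_{ij}$ maps $\Omega^1(\log E)$ to $\O$, and $\zeta_i$ preserves $\Omega^1(\log E)$. Both maps are $p$-linear, so
\[
h_{ij}(\beta_s)\in\O(-pE),\qquad\zeta_i(\beta_s)\in\Omega^1(\log E)(-pE)\subset\Omega^1(-mE).
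\]
Now (b) gives (i). For (ii), let $h_{ij}(\beta_s)=u_i-u_j$. The $u_i$ define a section of $\O_{lE}$. By (c), after subtracting a global function we have $u_i\in\O(-(m+1)E)$. Then $\phi(\beta_s)$ is the class of the global form $\zeta_i(\beta_s)-du_i$, which is a section of $\Omega^1(-mE)$. So (a) gives (ii).
\end{proof}

\section{Line bundles supported at a point}\label{s:point}

\subsection{Setup}
Let $Y=\Spec A$ be affine, and fix a closed point $y\in Y$. Consider the spaces of sections supported at $y$:
\[
V_0=H^0_y(Y,R^1\pi_*\O_X),\qquad V=H^0_y(Y,\V).
\]
By \eqref{V}, the sequence $0\to H^0_y(\N)\to V\to V_0$ is exact, so $V$ is finite-dimensional. Let $V_s$ be the analogous space for $\pi_s$ and $y_s$. The aim of this section is to show that every element of $V_s$ is a value of $\Phi$.

\begin{lem}\label{basechange}
For general $s$, a given basis of $V$ reduces to a basis of $V_s$.
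\end{lem}

\begin{proof}
We work with models over $R$. We may assume that $N=\N(Y)$, $H^1(\O)$ and $H^1(\Omega^1)$ commute with base change. Let $g_1,\dots,g_r$ generate the ideal of $y$. By Lemma~\ref{spread}, the finite $R$-modules
\[
V_0=\ker\Big(H^1(\O)\to\prod_jH^1(\O)[1/g_j]\Big),\qquad V_1=\ker\big(d:V_0\to H^1(\Omega^1)\big)
\]
commute with base change. We may assume that $V_1$ is free. By \eqref{V}, lifting a basis of $V_1$ identifies the preimage of $V_0$ in $\V(Y)$ with $N\oplus V_1$. Then $V$ is the kernel of the restriction map $N\oplus V_1\to\prod_jN[1/g_j]$. The same description holds over $s$, so Lemma~\ref{spread} applies once more.
\end{proof}

Let $T$ be an affine scheme of finite type over the base field. By a \emph{neighborhood of $y\times T$} we mean an affine scheme $U$ with an \'etale map to $Y\times T$ that is an isomorphism over $y\times T$. On $X_U$ we use forms and connections relative to $T$. By flat base change, the sheaves $\K$, $\N$, $R^1\pi_*\O$ and $R^1\pi_*\Omega^1$ for $X_U\to U$ are pulled back from $Y$. By excision, for a coherent sheaf $\mathcal F$ on $Y$ we have
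\begin{equation}\label{excision}
H^i_{y\times T}(U,\mathcal F)=H^i_y(Y,\mathcal F)\otimes\O(T),\qquad H^0_{y\times T}(U,\V)=V\otimes\O(T),
\end{equation}
compatibly with base change in $T$. For the second formula, note that the relative $\V$ has sections $\V(Y')\otimes\O(T)$ over $Y'\times T$, for every affine open $Y'\subset Y$.

A pair on $X_U$ is \emph{basic} over an open subset of $U$ if, Zariski locally on this subset, it is isomorphic to $(\O,d+\theta)$ with $\theta$ K\"ahler. For a lifted pair we require an isomorphism with $(\O_{\wt X},d+\theta)$. By Lemma~\ref{props}, the image of $\Phi(\L)$ in $\V$ vanishes wherever $\L$ is basic. The words ``away from $y$'' refer to the complement of the preimage of $y$.

\subsection{A family in characteristic $0$}
The following family is a substitute for a local Picard scheme \cite{Bo} of line bundles with connection.

\begin{prop}\label{family}
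Over $\KK$ there exist a smooth connected affine variety $T$, \'etale coordinates $t_1,\dots,t_e$ on $T$ vanishing at a point $0$, a neighborhood $U$ of $y\times T$, and a pair $\L$ on $X_U$, such that:
\begin{enumerate}
\item $\L$ is basic away from $y$;
\item over the first order neighborhood of $0$, the pair $\L$ has the cocycle
\[
\textstyle\big(1+\sum_\mu t_\mu f^\mu_{ij},\ \sum_\mu t_\mu\omega_i^\mu\big),
\]
where the cocycles $(f^\mu_{ij},\omega^\mu_i)$ on $X_{U_0}$ represent a basis $v^1,\dots,v^e$ of $V$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a formal family of line bundles.} Let the cocycles $a^1_{ij},\dots,a^r_{ij}$ represent a basis of $V_0$, and put $A'=A[[z_1,\dots,z_r]]$. By Grothendieck's existence theorem, the cocycle $\exp(\sum z_\mu a^\mu_{ij})$ defines a line bundle $\widehat L$ on $X_{A'}$. Let $Z\subset\Spec A'$ be the closed set of points having no neighborhood over which $\widehat L$ is trivial. We claim that $Z$ lies over $y$.

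A point is outside $Z$ exactly when $\pi_*\widehat L$ is free of rank one there and generates $\widehat L$ along the fiber. So $Z$ commutes with flat base change. If $g\in A$ vanishes at $y$, the cocycles $a^\mu$ are coboundaries over $A[1/g]$. Hence $\widehat L$ becomes trivial over the flat $A'$-algebra $A[1/g][[z]]$. This shows that $Z\cap\{z=0\}\subset\{y\}$.

Let $\sigma$ be the automorphism $z\mapsto2z$. Since $\sigma^*\widehat L\simeq\widehat L^{\otimes2}$, we have $\sigma^{-1}(Z)\subset Z$. So the radical ideal $J$ of $Z$ is stable under the operator $\tau:j(z)\mapsto j(z/2)$. For $j\in J$ and every $n$,
\[
\prod_{i=1}^n\frac{\tau-2^{-i}}{1-2^{-i}}\ j\ \equiv\ j(0)\pmod{(z)^{n+1}} .
\]
The ideal $J$ is $(z)$-adically closed, so $j(0)\in J$. The common zero set in $Y$ of the elements $j(0)$ is $Z\cap\{z=0\}$, and the claim follows.

\smallskip\emph{Step 2: algebraization.} Let $\O^h$ be the henselian local ring of $Y\times\mathbb A^r$ at $(y,0)$. To an $\O^h$-algebra $Q$ assign the set of isomorphism classes of line bundles on $X_Q$ with two properties: they are trivial Zariski locally on $\Spec Q$ away from $y$, and modulo $(z)^2$ they are given by $1+\sum z_\mu a^\mu_{ij}$. This functor commutes with filtered colimits. By Step 1 it has a point over the completion of $\O^h$. Artin approximation \cite[Theorem 1.12]{Ar} says that such a functor has a point over $\O^h$. So it has one over an \'etale neighborhood $U'$ of $(y,0)$.

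Let $T_0$ be the fiber of $U'$ over $y$. It is \'etale over $\mathbb A^r$ and has a marked point $0$. The diagonal is open and closed in the fiber of $U'\times_{\mathbb A^r}T_0$ over $y$. After shrinking $T_0$, an open subset $U$ of this product is therefore a neighborhood of $y\times T_0$. We obtain a line bundle $L$ on $X_U$ with the same two properties.

\smallskip\emph{Step 3: connections.} To an affine $T_0$-scheme $T'$ assign the set of connections on $L_{T'}$ that are basic away from $y$, modulo K\"ahler forms. We show that this functor is representable.

The Atiyah class of $L$ is supported on $y\times T_0$. By \eqref{excision} it lies in $H^0_y(R^1\pi_*\Omega^1)\otimes\O(T_0)$. Let $T_1\subset T_0$ be its zero scheme, and choose a connection on $L_{T_1}$. Away from $y$, the local trivializations of $L$ are unique up to units on the base, so they turn this connection into a section of $\N$. The connection can be made basic, by adding a global form, exactly when this section extends over $y$. The obstruction lies in $H^1_y(\N)\otimes\O(T_1)$. Let $T_2\subset T_1$ be its zero scheme, and choose a connection over $T_2$ that is basic away from $y$. For a $T_2$-scheme $T'$, such connections modulo K\"ahler forms are a torsor under $H^0_y(\N)\otimes\O(T')$. So the functor is represented by
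\[
T=T_2\times H^0_y(\N).
\]
It carries a universal pair $\L$, and a point $0$ corresponding to $(\O,d)$.

\smallskip\emph{Step 4: smoothness.} Let $(\Lambda,\mathfrak n)$ be a finite local $\KK$-algebra. For a map $\Spec\Lambda\to T_0$ centered at $0$, we have $U_\Lambda=U_0\times\Spec\Lambda$ canonically. The exponential identifies $V_0\otimes\mathfrak n$ with the deformations of the trivial bundle on $X_{U_0}$ that are locally trivial on the base away from $y$. Thus $L$ defines a map between the formal completions of $T_0$ and $V_0$ at $0$. By Step 2 it is bijective on tangent spaces. Both sides are smooth, so it is an isomorphism.

A connection on the bundle $\exp(f_{ij})$ is a collection of forms with $\omega_i-\omega_j=df_{ij}$. It is basic away from $y$ exactly when the class of $(f_{ij},\omega_i)$ lies in $V\otimes\Lambda$. Two connections have the same class exactly when they differ by a K\"ahler form. So the formal completion of $T$ at $0$ represents the functor $\Lambda\mapsto V\otimes\mathfrak n$. Hence $T$ is smooth at $0$, with tangent space $V$. To get (2), shrink $T$, choose coordinates, and subtract a K\"ahler form from the connection so that $\L_0=(\O,d)$.
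\end{proof}

\subsection{Surjectivity of $\Phi$}

\begin{prop}\label{surj}
For general $s$ and every $v\in V_s$, there are an affine \'etale neighborhood $U$ of $y_s$, with a single point over $y_s$, and a lifted pair $\L$ over $U$ such that:
\begin{enumerate}
\item $\L$ is basic away from $y_s$, and $\Phi(\L)=v$ in $\V(U)$;
\item the underlying line bundle $L$ on $(X_s)_U$ has $p$-power order.
\end{enumerate}
\end{prop}

\begin{proof}
Spread out the family of Proposition~\ref{family}, together with its local trivializations away from $y$, and restrict it to the given $W_2(\kk)$-point of $S$. We get a lifted pair relative to a smooth $W_2(\kk)$-scheme $\wt T$, with $T_s$ connected. Equip $\wt T$ with the Frobenius lift $t_\mu\mapsto t_\mu^p$, semilinear over $W_2(\kk)$.

The relative class $\Phi$ of this pair vanishes in $\V$ away from $y_s$. By \eqref{excision} it is an element of $V_s\otimes\O(T_s)$, that is, a morphism of varieties $\Psi:T_s\to V_s$. Each $t\in T_s(\kk)$ has a lift with Teichm\"uller coordinates, and this lift respects the Frobenius lifts. So $\Psi(t)=\Phi(\L_t)$, where $\L_t$ is the corresponding member of the family.

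The first order neighborhood of $0$ in $\wt T$ is flat over $W_2(\kk)$ and is preserved by the Frobenius lift, which kills the $t_\mu$ there. Compute $\Phi$ over it, using products of Frobenius lifts. For $\tilde g=1+\sum t_\mu\tilde f^\mu$ we have $F_i^*\tilde g=1$ and $\tilde g^p=1+p\sum t_\mu\tilde f^\mu$, so $\lambda_i(\tilde g)=-\sum t_\mu f^\mu$. The maps $h_{ij}$ and $\zeta_i$ kill $\sum t_\mu\omega^\mu$, since they are $p$-linear. Therefore
\[
\Psi\equiv-\textstyle\sum_\mu t_\mu v_s^\mu\pmod{\m_0^2}.
\]
By Lemma~\ref{basechange}, $\Psi$ is \'etale at $0$. So its image contains a non-empty open subset $O\subset V_s$. As in \cite[Lemma 2.2.1]{KT}, the sets $O$ and $v-O$ meet, and $v=\Psi(t)+\Psi(t')$ for some $t,t'$. The pair $\L=\L_t\otimes\L_{t'}$ over $U_t\times_{Y_s}U_{t'}$ satisfies (1).

It remains to arrange (2). The family defines a map from $T_s$ to the Picard scheme of the proper fiber $\pi_s^{-1}(y_s)$, sending $0$ to $0$. Its image generates a connected algebraic subgroup $G$, and $p^nG=p^{n+1}G$ for some $n$. So there is a tensor product $\L'$ of pairs $\L_t^{\pm1}$ such that $(L\otimes L'^{-p})^{\otimes p^n}$ is trivial on this fiber. Replace $\L$ by $\L\otimes\L'^{-p}$, on a common neighborhood. This preserves (1), because $pV_s=0$.

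Now $L^{\otimes p^n}$ is trivial on every geometric fiber. By a theorem of Bhatt and Scholze \cite[Theorem 1.3]{BS}, a vector bundle descends along the perfection of a proper surjective map with geometrically connected fibers if it is trivial on all geometric fibers. After shrinking $U$, the bundle $L^{\otimes p^n}$ is therefore trivial on the perfection of $(X_s)_U$. This means that $L$ has $p$-power order.
\end{proof}

\section{Descent for a general reduction}\label{s:main}

\subsection{Proof of Theorem~\ref{A}(1)}\label{ss:main}
Let $\rho:X'\to X$ be a projective birational map with $X'$ smooth. Then $\rho_*\Omega^1_{X'}=\Omega^1_X$ and $R\rho_*\O_{X'}=\O_X$, so passing to $X'$ does not change $\N$ or $R^1\pi_*\O$. By Hironaka's theorem we can choose $X'$ satisfying $(*)$. For general $s$ the map $\Br(X_s)\to\Br(X'_s)$ is injective, since both groups embed in the Brauer group of the function field. Also $\Sigma(\rho_s^*\alpha)\subset\Sigma(\alpha)$. So we may assume $(*)$.

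Cover $Y$ by finitely many affine open sets, and on each of them choose finitely many generators $\alpha_j$ of $M^{\rm fin}$. Let $\Sigma$ be the union of all $\Sigma(\alpha_j)$, which is a finite set. Apply Proposition~\ref{vanish} to each $\alpha_j$, on a finite affine cover of the complement of $\Sigma$ in its chart. Apply Proposition~\ref{surj} at each point of $\Sigma$. From now on $s$ is general for these finitely many statements and for Lemma~\ref{strat}.

Let $\alpha$ be any form on $X_s$ with $\Sigma(\alpha)$ finite. On each chart $\alpha=\sum f_j\alpha_{j,s}$ by Lemma~\ref{strat}, and so $\phi(\alpha)=\sum f_j^p\phi(\alpha_{j,s})$. Hence $\phi(\alpha)$ vanishes in $\V$ outside the reduction $\Sigma_s$ of $\Sigma$.

It follows that every closed point $y\in Y_s$ has an affine \'etale neighborhood $U_y$ with a lifted pair $\L_y=(\wt L_y,\nabla_y)$ such that $\L_y$ is basic away from $\Sigma_s$, the bundle $L_y$ has $p$-power order, and $\Phi(\L_y)=\phi(\alpha)$ in $\V(U_y)$. For $y\notin\Sigma_s$ take the trivial pair, and for $y\in\Sigma_s$ use Proposition~\ref{surj}.

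In $\HH^1$, the difference $\phi(\alpha)-\Phi(\L_y)$ is the class of a K\"ahler form. By Lemmas~\ref{kahler} and~\ref{props}(1), we can refine $U_y$ and add a K\"ahler form to $\nabla_y$ so that
\begin{equation}\label{normal}
\Phi(\L_y)=\phi(\alpha)\quad\text{in }\HH^1\big((X_s)_{U_y}\big).
\end{equation}
Shrink $U_y$ so that no point of it, except possibly the marked one, lies over $\Sigma_s$. By Lemma~\ref{props}(3) we have $\kappa(L_y,\nabla_y)=C^{-1}\alpha$, and therefore
\[
\kappa(L_y,\nabla_y-\alpha)=C^{-1}\alpha-(C^{-1}-1)\alpha=\bar\alpha .
\]

We claim that the pairs $(L_y,\nabla_y-\alpha)$, on a finite subcover, satisfy the assumptions of Lemma~\ref{glue}. Consider a point of $U_y\times_{Y_s}U_{y'}$. If it lies over $\Sigma_s$, then $y=y'$ and the point is on the diagonal. The diagonal is open, and the two pull-backs agree on it. Otherwise, near this point $\L_y\otimes\L_{y'}^{-1}\simeq(\O_{\wt X},d+\theta)$ with $\theta$ K\"ahler. By \eqref{normal} we have $(\phi-1)\theta=0$ in $\K/d\O$. By Lemma~\ref{kahler}, \'etale locally $\theta=\dlog u$ for a unit $u$ on the base. So the two pairs are locally isomorphic, and Lemma~\ref{glue} applies. \qed

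\subsection{Proof of Theorem~\ref{A}(2) and (3)}
Let $\Sigma(\alpha)$ be infinite, and take $\Gamma$ and $g$ as in Lemma~\ref{strat}(2). At least one of $\alpha$ and $g\alpha$ is not closed on $\Gamma$. By Lemma~\ref{poles} and the functoriality of \eqref{seq1}, there is a power $f$ of $g$ such that $[\D_{X_s,f\alpha}]$ is non-zero in $\Br(\kk(\Gamma))$. On the other hand, the map $\Br(Y_s)\to\Br(\kk(\Gamma))$ factors through the Brauer group of the function field of a curve, which is zero by Tsen's theorem. This proves (2). Part (3) follows from (1), (2) and Lemma~\ref{strat}(1). \qed

\subsection{Proof of Corollary~\ref{B}}
We first show that every form $\beta$ on $X$ vanishes on $X_y$ if $y$ is outside the support of $R^1\pi_*\O_X$. The argument is well known (compare \cite[Lemma 1.2]{Na}). Extend scalars to $\mathbb C$. The exponential sequence and GAGA give $(R^1\pi^{\rm an}_*\mathbb Z)_y=0$, so $H^1(X_y,\mathbb C)=0$. If $Y$ is a point, it follows that $\beta=0$.

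Otherwise we may assume that $E=(X_y)_{\rm red}$ is a divisor with simple normal crossings, since in characteristic $0$ blowing up $X$ changes neither $R^1\pi_*\O_X$ nor $\Sigma(\beta)$. The form $\beta$ is closed on each component $E_a$, as $E_a$ is smooth and proper. Near a point of $E$, the primitives of the forms $\beta|_{E_a}$ that vanish at this point agree on intersections. So $\beta$ has local primitives on $E$, unique up to constants. As $H^1(E,\mathbb C)=0$, there is a global primitive. It is holomorphic, hence constant, on each $E_a$. Thus $\beta|_{E_a}=0$ for all $a$.

The first assertion now follows from Theorem~\ref{A}(1) and from Lemma~\ref{strat}(1), applied on a finite affine cover. If $R^1\pi_*\O_X=0$, then the set $\Sigma$ in Section~\ref{ss:main} is empty. So all $L_y$ are trivial, and Lemma~\ref{glue} applies with $n=0$. If moreover $Y$ is affine, then $\phi(\alpha)$ is the class of a global K\"ahler form $\theta$. By Lemma~\ref{props}(3), $\bar\theta=C^{-1}\alpha$, that is, $d\theta=0$ and $C\theta=\alpha$. These identities are obtained on the blow-up $X'_s$. They hold on $X_s$ too, since they can be checked on a dense open set. \qed

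\section{Descent in a fixed characteristic}\label{s:fixed}

\subsection{Setup}
Let $\pi:X\to Y$ be a contraction over $\kk$ with $R^1\pi_*\O_X=R^2\pi_*\O_X=0$. Put $\mathcal M=\pi_*\Omega^1_X$ and $\mathcal P=R^1\pi_*\Gm$. The exact sequence $0\to\O_X\xrightarrow{F}\O_X\xrightarrow{d}\B\to0$ gives
\[
\pi_*\B=d\O_Y,\qquad R^1\pi_*\B=0,\qquad\pi_*(\Omega^1/\B)=\mathcal M/d\O_Y .
\]
In this section we put $\phi=\pi_*C^{-1}:\mathcal M\to\mathcal M/d\O_Y$. Its restriction to $\K$ satisfies the assumption of Lemma~\ref{kahler}, and it induces a $p$-linear endomorphism of $\N$.

\begin{lem}\label{AS}
The map $\phi-1:\mathcal M\to\mathcal M/d\O_Y$ is surjective, and there is an exact sequence
\[
0\to\mathcal P[p]\to\N\xrightarrow{\phi-1}\N\to0 .
\]
\end{lem}

\begin{proof}
In terms of generators of a stalk of $\N$, surjectivity of $\phi-1$ on $\N$ follows from the solvability of \eqref{system}. By \eqref{seq2}, the kernel of $\phi-1$ on $\mathcal M$ is $\pi_*(\Gm/p)$. The boundary map identifies its quotient by $\dlog\O_Y^\times$ with $\mathcal P[p]$. Now apply Lemma~\ref{kahler} and the snake lemma.
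\end{proof}

\subsection{Sufficiency}
Suppose that $\Sigma_p(\pi)$ is finite. Then $\mathcal P[p]$ is supported on a finite set, and $H^1(Y,\mathcal P[p])=0$. So the image of any $\alpha$ in $\N(Y)$ equals $(\phi-1)\nu$ for some $\nu\in\N(Y)$. Lift $\nu$ to forms $\omega_a$ on an \'etale cover of $Y$. By Lemma~\ref{kahler}, after refining the cover we can correct them by K\"ahler forms so that $(\phi-1)\omega_a=\bar\alpha$. The differences $\omega_a-\omega_b$ are K\"ahler and are killed by $\phi-1$, so they lie in $\dlog\O_Y^\times$. Lemma~\ref{glue}, applied to the pairs $(\O,d+\omega_a)$ with $n=0$, gives the first half of Theorem~\ref{C}.

\subsection{Necessity}
We need some finiteness for the stalks of $\mathcal P$.

\begin{lem}\label{finite}
Let $(O,\m)$ be the strict henselization of $Y$ at any point, and let $P=\Pic(X_O)$. Then the groups $P/p^nP$ are finite, and $P[p]\cap p^nP=0$ for $n\gg0$.
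\end{lem}

\begin{proof}
Let $F$ be a finite $O$-module, and let $\psi$ be a $p$-linear map from a submodule of $F$ to $F$. Then $\psi$ has finitely many fixed vectors. Indeed, they generate a $\psi$-stable submodule $F'$. A fixed vector in $\m F'$ lies in $\bigcap_j\m^{p^j}F'=0$, so they inject into $F'/\m F'$. Over a field, fixed vectors that are independent over $\mathbb F_p$ are linearly independent.

In particular $P[p]$ is finite, by Lemma~\ref{AS}. By \eqref{seq2} and the first claim of that lemma, we have injections
\[
P/pP\hookrightarrow H^1(X_O,\Gm/p)\hookrightarrow H^1(X_O,\Omega^1).
\]
Elements of the image satisfy $C^{-1}x=\iota x$, where $\iota$ is the natural map to $H^1(X_O,\Omega^1/\B)$. The map $\iota$ is injective, since $R^1\pi_*\B=0$. Apply the first paragraph to $\psi=\iota^{-1}C^{-1}$, on the submodule where it is defined. We see that $P/pP$ is finite, and hence so is $P/p^nP$.

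Suppose that $P[p]\cap p^nP\ne0$ for all $n$. Since $P[p]$ is finite, $P$ contains $\mathbb Q_p/\mathbb Z_p$. By (F2), a non-trivial line bundle on $X_O$ is non-trivial on some thickening of the closed fiber. Let $E$ be the reduced geometric closed fiber. The kernel of the restriction from the Picard group of a thickening to $\Pic(E)$ is killed by a power of $p$. So $\Pic(E)$ also contains $\mathbb Q_p/\mathbb Z_p$.

The N\'eron--Severi group of $E$ is finitely generated, and the $p$-power torsion in a commutative affine algebraic group has bounded exponent. Thus the maximal abelian quotient of $G=(\mathbf{Pic}^0_E)_{\rm red}$ has positive $p$-rank. The Frobenius kernel of $G$ surjects onto that of this quotient, so it contains $\mu_p$. Therefore $H^1(E,\mathbb Z/p)=\operatorname{Hom}(\mu_p,\mathbf{Pic}_E)$ is non-zero (see \cite[III.4.16]{Mi} for the equality). But $R^1\pi_*\mathbb Z/p=0$ by the Artin--Schreier sequence. This contradicts proper base change.
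\end{proof}

Now let $Y$ be affine and $\Sigma_p(\pi)$ infinite, and put $N=\N(Y)$. The set of points $z\in Y$ at which $\phi$ is not nilpotent on $N\otimes\kk(z)$ is constructible. Indeed, on a stratum where $N$ is free of rank $r$, it is the locus where the matrix of $\phi^r$ is non-zero. By Lemma~\ref{AS} this set contains $\Sigma_p(\pi)$, since a non-zero fixed germ is non-zero modulo the maximal ideal. So it contains the generic point $\xi$ of a curve. Put $K=\kk(\xi)$, and take $O$, $P$ and $n$ as in Lemma~\ref{finite} at the point $\xi$.

Let $N^u\ne0$ be the $K$-span of $\phi^r(N\otimes K)$ for $r\gg0$. The linearization of $\phi$ is bijective on it. So by Lang's theorem $N^u\otimes K'$ has a basis of fixed vectors, for some finite separable extension $K'$ of $K$. Enlarge $K'$ so that $G'=\operatorname{Gal}(K^{\rm sep}/K')$ acts trivially on $P/p^nP$.

\smallskip\emph{Choice of the form.} Take $x\in N$ that maps to a non-zero element of $N^u$, and let $a\in K'$ be one of its non-zero coordinates in the fixed basis. Take $g\in\O(Y)$ with $dg\ne0$ in $\Omega^1_K$. Replacing $x$ by $gx$ if necessary, we have $da\neq0$. Suppose that $g^{pm}x=(\phi-1)w$ in $N\otimes K'$. Then $w\in N^u\otimes K'$, because $\phi$ is nilpotent on the quotient by this subspace. Taking coordinates gives $g^{pm}a=h^p-h$ with $h\in K'$, which is impossible for $m\gg0$ by Lemma~\ref{poles}(2). So there is a form $\alpha$ on $X$ whose image in $N\otimes K'$ is not in $(\phi-1)(N\otimes K')$.

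\smallskip\emph{Its class does not descend.} Suppose that it does. The ring $O'=O^{G'}$ is henselian with residue field $K'$, so $H^2(O',\Gm)=\Br(K')=0$ by Tsen's theorem. Hence there is a pair $\L\in\cG_\alpha(X_{O'})$. By Lemma~\ref{AS}, there is a form $\omega$ on $X_O$ with $(\phi-1)\omega=\bar\alpha$.

By \eqref{seq2}, the group of pairs on $X_O$ with $\kappa=0$ is canonically $P$. Let $c\in P$ be the class of $\L\otimes(\O,d-\omega)$. For $\sigma\in G'$, the element $\sigma c-c$ is the class of $(\O,d+\omega-\sigma\omega)$. Up to sign, this is the element of $P[p]\subset N\otimes O$ given by $\omega-\sigma\omega$. It also lies in $p^nP$, so it is zero. Thus the image of $\omega$ in $N\otimes O$ is $G'$-invariant. Its reduction is an element $w\in N\otimes K'$ such that $(\phi-1)w$ is the image of $\alpha$. This contradiction completes the proof of Theorem~\ref{C}. \qed

\section{Examples}\label{s:ex}

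\subsection{Resolutions for which all classes descend}
Corollary~\ref{B} applies to every resolution, in characteristic $0$, of a normal variety whose singularities are rational outside a finite set. This includes all symplectic resolutions, conical or not, and all resolutions of log terminal singularities. It also includes all resolutions of normal varieties with isolated singularities, for which both $R^1\pi_*\O_X$ and $R^2\pi_*\O_X$ can be non-zero. The base need not be affine in any of these cases.

\subsection{Failure for a general reduction}
Let $X_0\to Y_0$ be the blow-up of the vertex of the affine cone over a smooth plane cubic $E$. A non-zero form on $E$ pulls back to a form $\beta$ on $X_0\times\mathbb A^1$ with $\Sigma(\beta)=\{0\}\times\mathbb A^1$. So, for a general reduction, all classes descend along $X_0\to Y_0$, but some class does not descend along $X_0\times\mathbb A^1\to Y_0\times\mathbb A^1$.

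The base has to be affine in Theorem~\ref{A}(2) and (3). For the projection $E\times\mathbb P^1\to\mathbb P^1$, every non-zero form has infinite $\Sigma(\alpha)$. Yet all the classes are zero, since they come from $\Br(E)=0$.

\subsection{Failure in each characteristic}
We use the Godeaux--Serre construction. Let $\mu_p$ act on the projective space $\mathbb P$ of a large multiple of its regular representation. Let $Z$ be a general three-dimensional complete intersection in $\mathbb P/\mu_p$. It avoids the image of the fixed locus, and it is smooth by Bertini's theorem. Its preimage $Z'\subset\mathbb P$ is a complete intersection threefold and a $\mu_p$-torsor over $Z$. The direct image of $\O_{Z'}$ is $\bigoplus_{i=0}^{p-1}L^{\otimes i}$, for a line bundle $L$ with $L^{\otimes p}\simeq\O_Z$. From the cohomology of $\O_{Z'}$ we see that $L$ is non-trivial and that $H^1(Z,\O)=H^2(Z,\O)=0$.

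As in \cite[\S5.2]{KT}, let $X_0\to Y_0$ be the standard resolution of the cone over $Z$ for a sufficiently ample line bundle. Then $\pi:X_0\times\mathbb A^1\to Y_0\times\mathbb A^1$ is a resolution of a normal affine variety with $R^1\pi_*\O=R^2\pi_*\O=0$. The bundle $L$ shows that $\Sigma_p(\pi)\supset\{0\}\times\mathbb A^1$. By Theorem~\ref{C}, some class does not descend. Thus in no characteristic can the \'etale local descent theorem of \cite{KT} be made global without a further hypothesis.

\end{document}
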